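\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title[Extremal singularities in arbitrary codimension]{The F-pure Threshold of a Radical Ideal\\ and Extremal Singularities in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35. Secondary 13D45, 14B05}

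\begin{document}

\begin{abstract}
Let $I$ be a homogeneous radical ideal of pure height $h$, generated in degrees at most $d$, in a polynomial ring over an algebraically closed field of characteristic $p$. For $d\geq 3h$, we prove that the $F$-pure threshold of $I$ is at least $\frac{h}{d-1}$, with equality exactly when $I$ is generated by Frobenius forms of degree $d$. The case $h=1$ is a theorem of Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt. We deduce this from a gap theorem valid for all $h$, all $d\geq 2$ and all $p$: a threshold smaller than $\frac hd+\frac1{3d-4}$ must equal $\frac hq$ for a power $q$ of $p$, and then $I\subseteq\mathfrak m^{[q]}$. The size of the gap is asymptotically optimal for $h=1$. We also show that for a reduced finite subscheme of $\mathbb P^h$, the threshold is either at least $\frac{h+1}{d}$ or a base $p$ truncation of that number.
\end{abstract}

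\maketitle

\section{Introduction}

How singular can a reduced cone in characteristic $p$ be, given its codimension and the degrees of its equations?

For hypersurfaces, with singularities measured by the $F$-pure threshold, this was answered by Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt \cite[Theorem 1.1]{KKP}. A reduced form of degree $d\geq 3$ has $F$-pure threshold at least $\frac1{d-1}$, and equality characterizes the \textbf{Frobenius forms}. These are the forms of degree $q+1$ lying in $\m^{[q]}=\langle x_1^q,\dots,x_n^q\rangle$, where $q>1$ is a power of $p$.

For an ideal of height $h$ generated in degree $d$, the general lower bound is $\frac hd$, due to Takagi and Watanabe \cite{TW}. That bound takes no account of reducedness. Our first theorem shows that reducedness improves $d$ to $d-1$ in all $h$ directions at once, and that Frobenius forms account for all of the extremal examples.

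\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p>0$. Let $I\subset k[x_1,\dots,x_n]$ be a homogeneous ideal of height $h\geq1$, generated in degrees at most $d$ and radical over the algebraic closure of $k$. If $d\geq 3h$, then
\begin{equation}\label{bound}
\fpt(I)\ \geq\ \frac{h}{d-1}.
\end{equation}
If equality holds, then $d-1$ is a power of $p$ and $I$ is generated by Frobenius forms of degree $d$. The converse is true when all minimal primes of $I$ have height $h$.
\end{theorem}

The ideal need not be a complete intersection, and there is no restriction on $p$, on $n$, or on the singularities away from the origin. The bound is attained in every height and every characteristic (Example \ref{extremal}). For $h=1$, Theorem \ref{main} recovers the theorem of \cite{KKP} in all degrees $d\geq3$. For $h=2$ we also treat the degrees below $3h$ (Corollary \ref{height2}).

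Theorem \ref{main} is a consequence of a stronger statement, which needs no relation between $d$ and $h$. It describes all radical ideals whose threshold is near $\frac hd$.

\begin{theorem}\label{gap}
Let $I$ be as in Theorem \ref{main}, but with $d\geq 2$ arbitrary. Suppose that
\begin{equation}\label{gapbound}
\fpt(I)\ <\ \frac hd+\frac1{3d-4}.
\end{equation}
Then there is a power $q$ of $p$, with $\frac d2<q<d$, such that $I\subseteq\m^{[q]}$ and $\fpt(I)\geq\frac hq$. If all minimal primes of $I$ have height $h$, then $\fpt(I)=\frac hq$.
\end{theorem}

So $\fpt(I)>\frac{h+1/3}{d}$ unless $I$ lies in such a Frobenius power of $\m$. The constant $\frac13$ cannot be increased (Example \ref{third}).

Both theorems are proved by cutting down to a finite set of points, where the threshold is very constrained.

\begin{theorem}\label{points}
Let $k$ be algebraically closed of characteristic $p>0$, and let $h\geq1$ and $d\geq2$. Let $I\subset k[x_0,\dots,x_h]$ be a homogeneous ideal, generated in degrees at most $d$, which defines a non-empty reduced finite subscheme of $\PP^h$. Then either $\fpt(I)\geq\frac{h+1}d$, or
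\[
\fpt(I)=\frac aq\qquad\text{with}\qquad 1\leq (h+1)q-da\leq d-2,
\]
where $q>1$ is a power of $p$ and $a\geq h$ is an integer.
\end{theorem}

The proof in \cite{KKP} factors a binary form, which is not possible in higher codimension. Instead, we represent a Frobenius power of the socle of the top local cohomology module by a fraction with poles along the points. The integer $a$ above is the order of the pole, and differentiating the fraction proves Theorem \ref{points}. The main step is Theorem \ref{rigid}, which shows that under (\ref{gapbound}) the pole has the smallest possible order.

\subsection{Comparison to Earlier Bounds in Prime Characteristic}
Baily \cite[Theorem A]{Bai25} showed that an ideal generated by $d$-forms attains the bound $\frac hd$ only when its integral closure is the $d$-th power of an ideal of linear forms; see also \cite{Bai26}. For radical ideals this gives the strict inequality $\fpt(I)>\frac hd$, which Theorem \ref{gap} makes quantitative. Baily also bounds the threshold by the height of the test ideal, assuming that the pair is sharply $F$-pure at the threshold \cite[Theorem B]{Bai25}. We make no such assumption.

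For $h=1$, the truncation phenomenon of Theorem \ref{points} is due to Hern\'andez, N\'u\~nez-Betancourt, Witt and Zhang \cite[Theorem 4.4]{HNWZ}; see also Hern\'andez and Teixeira \cite{HT}. The idea of differentiating a containment in $\m^{[q]}$ comes from Fedder \cite{Fed} and from Bhatt and Singh \cite{BS}. Restriction to general linear subspaces is used in \cite{KKP}, and together with the passage to a general complete intersection in \cite{Bai25}.

\subsection{Comparison to Characteristic Zero}\label{charzero}
A theorem of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM} implies that a complex radical ideal of height $h$, generated by forms of degree $d\geq2$, has log canonical threshold at least $\frac{h+1}d$. This exceeds $\frac h{d-1}$ exactly when $d>h+1$. We expect that in characteristic $p$,
\begin{equation}\label{conj}
\fpt(I)\ \geq\ \min\left\{\frac h{d-1},\ \frac{h+1}d\right\}
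\end{equation}
for all $d\geq2$. In particular, we expect (\ref{bound}) whenever $d\geq h+1$; it is false for smaller $d$. We do not prove (\ref{conj}) in full. Section \ref{last} establishes it for $h\leq2$ and in several other cases with $d<3h$. For each $h$, only finitely many pairs $(d,p)$ with $d\geq h+1$ are left open.

\section{Background on the $F$-pure Threshold}

Let $S$ be a standard graded polynomial ring over a field of characteristic $p>0$, with homogeneous maximal ideal $\m$. The letters $q$ and $Q$ always denote powers of $p$.

\begin{definition}[\cite{TW}]
For a non-zero homogeneous ideal $I\subseteq\m$, let $\nu_I(q)$ be the largest $N$ with $I^N\not\subseteq\m^{[q]}$. The \textbf{$F$-pure threshold} of $I$ is
\[
\fpt(I)=\lim_{q\to\infty}\frac{\nu_I(q)}q .
\]
\end{definition}

The threshold is unchanged by extending the ground field. It cannot increase when $I$ is replaced by a smaller ideal, or by its image modulo linear forms. All of this is immediate from the definition. We also need two standard upper bounds. The second uses an argument familiar from \cite{HH}.

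\begin{proposition}\label{easy}
Let $I\subseteq\m$ be a non-zero homogeneous ideal.
\begin{enumerate}
\item If $I$ is generated by $h$ elements and $I^N\subseteq\m^{[q]}$, then $\fpt(I)\leq\frac{N+h-1}q$.
\item If $I$ is radical, its minimal primes all have height $h$, and $I\subseteq\m^{[q]}$, then $\fpt(I)\leq\frac hq$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the pigeonhole principle gives $I^{(N+h-1)Q}\subseteq(I^N)^{[Q]}\subseteq\m^{[qQ]}$ for every $Q$.

In (2), flatness of Frobenius shows that the associated primes of $I^{[Q]}$ are the minimal primes of $I$. Locally at each of them $I$ has $h$ generators. So $I^{hQ}\subseteq I^{[Q]}\subseteq\m^{[qQ]}$ for every $Q$.
\end{proof}

We will use the following two results.

\begin{theorem}[\cite{CHT}, \cite{Kod}]\label{regularity}
If $I$ is a homogeneous ideal generated in degrees at most $d$, there is a constant $C$ such that $\reg(I^N)\leq dN+C$ for all $N\geq1$. In particular, the Hilbert function of $S/I^N$ agrees with its Hilbert polynomial in all degrees at least $dN+C$.
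\end{theorem}

\begin{lemma}[{Northcott, Wiebe; see \cite[\S2.3]{BH}}]\label{socle}
Let $u_1,\dots,u_h$ be a regular system of parameters of a regular local ring $\OO$. If the elements $g_l=\sum_ic_{li}u_i$, for $1\leq l\leq h$, form a system of parameters, then $\det(c_{li})$ generates the socle of $\OO/\langle g_1,\dots,g_h\rangle$. In particular, $\det(c_{li})\neq0$.
\end{lemma}

\section{Poles along a Finite Set of Points}\label{poles}

Throughout Sections \ref{poles}--\ref{lower}, we work in the setting of Theorem \ref{points}. Thus $k$ is algebraically closed, $S=k[x_0,\dots,x_h]$, and $I$ defines a non-empty reduced finite scheme $X\subset\PP^h$.

Choose general forms $f_1,\dots,f_h$ of degree $d$ in $I$, and let $J$ be the ideal they generate. The forms of degree $d$ in $I$ cut out the scheme $X$. So $f_1,\dots,f_h$ is a regular sequence which generates the maximal ideal at each point of $X$. The finite scheme $\mathbb V(J)$ may have other points, and in characteristic $p$ these need not be reduced. Choose coordinates so that $x_0$ vanishes at no point of $\mathbb V(J)$. Then $x_0$ is a non-zerodivisor on $S/J$.

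Consider the graded modules
\[
H=H^h_J(S)=S_{f_1\cdots f_h}\Big/\sum_iS_{f_1\cdots\widehat{f_i}\cdots f_h}
\qquad\text{and}\qquad M=H_{x_0}.
\]
The letters $\beta$ and $\gamma$ will denote $h$-tuples of \emph{positive} integers, $|\beta|$ is the sum of the entries, and $e_i$ is the $i$-th unit vector. Every $z\in M$ is a sum of classes $[g_\beta/f^\beta]$ with $g_\beta\in S_{x_0}$. The \textbf{order} of $z$ is the least $a$ for which this can be done using only $|\beta|\leq a$. The zero element has order $-\infty$, and every other element has order at least $h$. Note that $f_i[g/f^\beta]$ equals $[g/f^{\beta-e_i}]$ if $\beta_i>1$, and is zero if $\beta_i=1$.

\begin{lemma}\label{order}
The map $H\to M$ is injective. Moreover, for $a\geq h$:
\begin{enumerate}
\item An element of $M$ has order at most $a$ if and only if it is killed by $J^{a-h+1}$.
\item For $g_\beta\in S$, the sum $\sum_{|\beta|=a}[g_\beta/f^\beta]$ has order less than $a$ if and only if all $g_\beta\in J$.
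\item Let $z\in H$ have order at most $a$ and be homogeneous of degree $j-da$, where $j<d$. Then $z=\sum_{|\beta|=a}[g_\beta/f^\beta]$ for unique forms $g_\beta$ of degree $j$. In particular, $z=0$ if $j<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=k[f_1,\dots,f_h]$. The module $H_T=H^h_{\langle f\rangle}(T)$ has $k$-basis $[1/f^\beta]$, and the basis elements with $|\beta|\leq a$ span the annihilator of $\langle f\rangle^{a-h+1}$. The rings $S$ and $S_{x_0}$ are flat over $T$, and tensoring them with $H_T$ gives $H$ and $M$. So in both modules, the annihilator of $J^{a-h+1}$ is generated by the $[1/f^\beta]$ with $|\beta|\leq a$. The successive quotients of these filtrations are free over $S/J$ and $(S/J)_{x_0}$ respectively, on the classes with $|\beta|=a$. Since $S/J\to(S/J)_{x_0}$ is injective, we obtain the injectivity of $H\to M$, as well as (1) and (2).

In (3), it follows that $z=\sum_{|\beta|\leq a}[g_\beta/f^\beta]$ with $g_\beta\in S$ of degree $j-d(a-|\beta|)$. This degree is negative when $|\beta|<a$. Uniqueness follows from (2), because $J$ contains no non-zero form of degree less than $d$.
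\end{proof}

Computing local cohomology from the system of parameters $f_1,\dots,f_h,x_0$, we get an exact sequence
\begin{equation}\label{ses}
0\longrightarrow H\longrightarrow M\longrightarrow E\longrightarrow0,\qquad E=H^{h+1}_\m(S).
\end{equation}
The Frobenius $F$ acts on all three modules by raising fractions to the $p$-th power, and $\partial_j=\partial/\partial x_j$ acts by the quotient rule. These actions are compatible with (\ref{ses}). We have $\partial_jF=0$, and Euler's formula holds for homogeneous elements.

Fix a generator $\xi$ of the socle of $E$. It has degree $-(h+1)$, and multiplication $S_j\times E_{-j-h-1}\to k\xi$ is a perfect pairing. Flatness of Frobenius gives $\Ann F(z)=(\Ann z)^{[p]}$ for $z\in E$. So $F$ is injective on $E$, and for $q=p^e$ the element $\xi_q=F^e(\xi)$ satisfies
\begin{equation}\label{ann}
\deg\xi_q=-(h+1)q,\qquad \Ann\xi_q=\m^{[q]}.
\end{equation}

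We now isolate the part of $M$ supported on $X$. Put $u_i=f_i/x_0^d$. The degree $j$ part of $M$ is $x_0^jM_0$, and
\[
M_0=\bigoplus_{v\in\mathbb V(J)}H^h_{\langle u\rangle}(\OO_v),
\]
where $\OO_v$ is the local ring of $\PP^h$ at $v$. Let $M_X\subseteq M$ be the graded submodule generated by the summands with $v\in X$. For such $v$, the $u_i$ form a regular system of parameters of $\OO_v$. So each element of $M_X$ of degree $j$ is uniquely a finite sum
\begin{equation}\label{local}
z=x_0^j\sum_{v\in X}\sum_\beta\lambda_{v,\beta}\,[1/u^\beta]_v,\qquad\lambda_{v,\beta}\in k.
\end{equation}
By Lemma \ref{order}(1), its order is the largest $|\beta|$ that occurs.

\begin{lemma}\label{MX}
\mbox{}
\begin{enumerate}
\item For $a\geq h$, the elements of $M_X$ of a given degree and of order at most $a$ form a vector space of dimension $|X|\binom ah$. They are killed by $I^{a-h+1}$.
\item The map $F$ preserves $M_X$ and multiplies orders of homogeneous elements by $p$.
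\item If $z\in M_X$ is homogeneous of degree divisible by $p$ and all its partial derivatives vanish, then $z=F(z')$ for a homogeneous $z'\in M_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) can be read from (\ref{local}), since $I$ and $J$ agree locally at the points of $X$.

For (3), we may multiply by a power of $x_0^p$ and assume that $z$ has degree zero. On $M_0$, the operators $x_0\partial_1,\dots,x_0\partial_h$ are the partial derivatives in the affine coordinates $x_i/x_0$, and they preserve each summand. For $v\in X$, the derivation $\partial/\partial u_i$ of $\OO_v$ is an $\OO_v$-linear combination of them. Hence it kills the $v$-component of $z$. Since it sends $[1/u^\beta]_v$ to $-\beta_i[1/u^{\beta+e_i}]_v$, every $\beta$ occurring in (\ref{local}) has all its entries divisible by $p$. As $k$ is perfect, $z$ is in the image of $F$.
\end{proof}

\section{The $F$-pure Threshold of a Finite Set}

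In this section we prove Theorem \ref{points}.

\begin{definition}
A \textbf{small lift} of type $(a,q)$ is a homogeneous element $\sigma\in M_X$ of order exactly $a$ which maps to $\xi_q\in E$, where $da<(h+1)q$.
\end{definition}

A small lift has $a\geq h$, so that $(h+1)q>dh\geq\frac{(h+1)d}2$. Thus
\begin{equation}\label{qlarge}
q>\tfrac d2\geq1 .
\end{equation}

\begin{lemma}\label{inf}
If $\fpt(I)<\frac{h+1}d$, then small lifts exist, and $\fpt(I)$ is the infimum of the ratios $\frac aq$ over their types.
\end{lemma}

\begin{proof}
Let $\sigma$ be a small lift of type $(a,q)$, and let $Q=p^j$. By Lemma \ref{MX}, the ideal $I^{aQ}$ kills $F^j(\sigma)$, and so it kills $\xi_{qQ}$. By (\ref{ann}), $I^{aQ}\subseteq\m^{[qQ]}$. Therefore $\fpt(I)\leq\frac aq$.

For the other direction, put $N=\nu_I(q)+1$ and $b=N+h-1$. Then $\frac bq$ tends to $\fpt(I)$. So for large $q$ we have
\[
db<(h+1)q\qquad\text{and}\qquad dN+C\leq(h+1)(q-1),
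\]
with $C$ as in Theorem \ref{regularity}. Let $U\subseteq M_X$ be the space of elements of degree $-(h+1)q$ and order at most $b$. Let $V\subseteq E$ be the space of elements of that degree killed by $I^N$. By Lemma \ref{MX}(1), $U$ maps into $V$ and has dimension $|X|\binom bh$. The kernel $U\cap H$ is zero by Lemma \ref{order}(3). On the other hand, $V$ is dual to $(S/I^N)_{(h+1)(q-1)}$, which has dimension $|X|\binom{N+h-1}h$ by Theorem \ref{regularity}.

So $U\to V$ is bijective. Since $\xi_q\in V$, there is a small lift of type $(a,q)$ with $a\leq b$. Letting $q$ grow finishes the proof.
\end{proof}

The following statement contains Theorem \ref{points}.

\begin{theorem}\label{attained}
Suppose $\fpt(I)<\frac{h+1}d$. Then there is a small lift $\sigma$ of type $(a,q)$ with $\fpt(I)=\frac aq$ and with the following properties. The integer
\[
r=d(a+1)-(h+1)q
\]
satisfies $2\leq r\leq d-1$, and
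\begin{equation}\label{theta}
\partial_j\sigma=\sum_{|\gamma|=a+1}[\theta_{j,\gamma}/f^\gamma]\qquad(0\leq j\leq h)
\end{equation}
for forms $\theta_{j,\gamma}$ of degree $r-1$, not all zero.
\end{theorem}

\begin{proof}
Call a small lift \emph{primitive} if one of its partial derivatives is non-zero. Suppose $\sigma$ has type $(a,q)$ and is not primitive. Its degree is divisible by $p$, by (\ref{qlarge}). So $\sigma=F(\sigma')$ by Lemma \ref{MX}(3). Since $F$ is injective on $E$, the element $\sigma'$ is a small lift of type $(a/p,q/p)$. Repeating this, we reach a primitive lift with the same ratio. Hence the infimum in Lemma \ref{inf} may be taken over primitive lifts.

Let $\sigma$ be primitive of type $(a,q)$. We have $r<d$ because $da<(h+1)q$. Since $\partial_j\xi_q=0$, the element $\partial_j\sigma$ lies in $H$. It has order at most $a+1$ and degree $(r-1)-d(a+1)$. Lemma \ref{order}(3) now gives (\ref{theta}).

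By Euler's formula, $\sum_jx_j\partial_j\sigma=-(h+1)q\,\sigma=0$. Since $r<d$, the uniqueness in Lemma \ref{order}(3) shows that $\sum_jx_j\theta_{j,\gamma}=0$ for every $\gamma$. The variables are linearly independent and the $\theta_{j,\gamma}$ are not all zero. So the $\theta_{j,\gamma}$ have positive degree, that is, $r\geq2$.

Every primitive lift therefore has $\frac aq\geq\frac{h+1}d-\frac{d-2}{dq}$. Consequently only finitely many of their ratios lie below any given number less than $\frac{h+1}d$, and the infimum is attained.
\end{proof}

\section{Lower Bounds on the $F$-pure Threshold}\label{lower}

Theorem \ref{points} alone allows thresholds below $\frac h{d-1}$ for arbitrarily large $d$ only as $h$ grows, but it allows thresholds as close to $\frac hd$ as $\frac hd+\frac3{d(d+1)}$ with $a>h$. The next theorem rules these out.

\begin{theorem}\label{rigid}
Let $\sigma$ be a small lift of type $(a,q)$ as in Theorem \ref{attained}, and put $\rho=da-hq$. If $2\rho<d$, then $a=h$.
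\end{theorem}

\begin{proof}
Write $y_l=x_l^q$, and note that $r=\rho+d-q$. By (\ref{ann}), the element $y_l\sigma$ lies in $H$. It has order at most $a$ and degree $-hq=\rho-da$. By Lemma \ref{order}(3),
\begin{equation}\label{tau}
y_l\sigma=\sum_{|\beta|=a}[A_{l,\beta}/f^\beta]\qquad(0\leq l\leq h)
\end{equation}
for forms $A_{l,\beta}$ of degree $\rho$. The element $y_0\sigma\in M_X$ has order exactly $a$, so its component at some point $v\in X$ has order $a$. If every $A_{0,\beta}$ vanished at $v$, they would all lie in $J$ locally at $v$, and that component would have smaller order. So we may fix $\beta_0$ with
\begin{equation}\label{nonzero}
A_{0,\beta_0}(v)\neq0 .
\end{equation}

\smallskip\noindent\emph{Step 1: The matrix $(A_{l,\beta})$ has rank one.}
Apply Lemma \ref{order}(2) to the equation $y_0(y_l\sigma)-y_l(y_0\sigma)=0$. We get
\begin{equation}\label{inJ}
y_0A_{l,\beta}-y_lA_{0,\beta}\in J\qquad\text{for all } l,\beta.
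\end{equation}
Since $y_0$ is a non-zerodivisor on $S/J$, all $2\times2$ minors of $(A_{l,\beta})$ lie in $J$. They have degree $2\rho<d$, so they are zero. By unique factorization,
\[
A_{l,\beta}=P_l\,\psi_\beta,
\]
where the $\psi_\beta$ are forms of some degree $s$ with greatest common divisor $1$, and the $P_l$ are forms of degree $\rho-s$. Put
\[
\Psi=\sum_{|\beta|=a}[\psi_\beta/f^\beta],\qquad B_l=y_0P_l-y_lP_0,\qquad w=\psi_{\beta_0}.
\]
Then (\ref{tau}) reads $y_l\sigma=P_l\Psi$. This gives $B_l\Psi=0$, and then also $B_l\sigma=0$, because $\sigma=y_0^{-1}P_0\Psi$. By (\ref{inJ}) with $\beta=\beta_0$, we can write
\begin{equation}\label{c}
wB_l=\sum_{i=1}^hc_{li}f_i\qquad(1\leq l\leq h),
\end{equation}
with forms $c_{li}$ of degree $\rho+q-d=2\rho-r$.

\smallskip\noindent\emph{Step 2: The determinant of $(c_{li})$ is non-zero.}
We claim that $v$ is an isolated point of $\mathbb V(wB_1,\dots,wB_h)$. Otherwise these forms vanish on an integral projective curve $Z$ through $v$. Since $y_0(v)\neq0$, it follows that $y_mA_{l,\beta_0}=y_lA_{m,\beta_0}$ on $Z$ for all $l$ and $m$. The $y_l$ have no common zero, so the quotients $A_{l,\beta_0}/y_l$ glue to a global section of $\OO_Z(\rho-q)$. This section is non-zero by (\ref{nonzero}). That is impossible, because $\rho-q=da-(h+1)q<0$.

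After dehomogenizing, the $wB_l$ therefore form a system of parameters of $\OO_v$, while the $f_i$ form a regular system of parameters. Lemma \ref{socle} gives $\det(c_{li})\neq0$.

\smallskip\noindent\emph{Step 3: We have $s\leq r-1$.}
Differentiate the equation $B_l\sigma=0$. Since $\partial_jy_l=0$ and $y_l\sigma=P_l\Psi$, we obtain
\[
B_l\,\partial_j\sigma=-(y_0\partial_jP_l-y_l\partial_jP_0)\,\sigma=(P_l\partial_jP_0-P_0\partial_jP_l)\,\Psi .
\]
Multiply by $w$, and substitute (\ref{theta}) and (\ref{c}). Both sides become sums of fractions over $|\beta|=a$, with numerators of degree $2\rho-1<d$. By Lemma \ref{order}(3), the numerators agree:
\[
\sum_{i=1}^hc_{li}\,\theta_{j,\beta+e_i}=w\,(P_l\partial_jP_0-P_0\partial_jP_l)\,\psi_\beta .
\]
By Step 2 we can solve these equations over the fraction field of $S$. This gives
\[
\theta_{j,\beta+e_i}=\omega_{ij}\,\psi_\beta,
\]
with rational functions $\omega_{ij}$ that do not depend on $\beta$. Because the $\psi_\beta$ have no common factor, each $\omega_{ij}$ is a polynomial. Now some $\theta_{j,\gamma}$ is non-zero, and $\gamma$ has the form $\beta+e_i$ because $|\gamma|=a+1>h$. Comparing degrees gives $s\leq r-1$.

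\smallskip\noindent\emph{Step 4: Conclusion.}
Suppose that $a>h$. By (\ref{c}), the equation $wB_l\Psi=0$ reads
\[
\sum_{|\gamma|=a-1}\Big[\sum_{i=1}^hc_{li}\,\psi_{\gamma+e_i}\Big/f^\gamma\Big]=0 .
\]
By Step 3, the numerators have degree $2\rho-r+s\leq2\rho-1<d$. So they vanish, by Lemma \ref{order}(3). Step 2 then shows that $\psi_{\gamma+e_i}=0$ for all $\gamma$ and $i$. But since $a>h$, every $\beta$ with $|\beta|=a$ has the form $\gamma+e_i$. Thus $\psi_{\beta_0}=0$, contradicting (\ref{nonzero}).
\end{proof}

\begin{corollary}\label{gappoints}
In the setting of Theorem \ref{points}, suppose that $\fpt(I)<\frac hd+\frac1{3d-4}$. Then there is a power $q$ of $p$ such that
\[
\fpt(I)=\frac hq,\qquad I\subseteq\m^{[q]},\qquad\frac{hd}{h+1}<q<d .
\]
\end{corollary}

\begin{proof}
Since $3d-4\geq d$, Theorem \ref{attained} applies. In its notation, $q=\rho+d-r\leq\rho+d-2$. If $2\rho\geq d$, then
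\[
\fpt(I)=\frac hd+\frac\rho{dq}\ \geq\ \frac hd+\frac\rho{d(\rho+d-2)}\ \geq\ \frac hd+\frac1{3d-4},
\]
contrary to the hypothesis. So $2\rho<d$, and $a=h$ by Theorem \ref{rigid}. Now $I$ kills $\sigma$ by Lemma \ref{MX}(1), so $I\subseteq\m^{[q]}$ by (\ref{ann}). Finally, $r=(h+1)(d-q)$ lies strictly between $0$ and $d$, which gives the bounds on $q$.
\end{proof}

\section{Extremal Singularities in Arbitrary Codimension}

We return to $S=k[x_1,\dots,x_n]$ and prove Theorems \ref{main} and \ref{gap}. Their hypotheses and conclusions are unaffected by extending the ground field, so we assume that $k$ is algebraically closed.

If $h=n$, then $I=\m$ and $\fpt(I)=n\geq\frac{h+1}d$, so (\ref{gapbound}) does not hold. Suppose $h<n$. By Bertini's theorem, a general linear subspace $\Lambda\cong\PP^h$ of $\PP^{n-1}$ meets $\mathbb V(I)$ in a non-empty reduced finite scheme. So the restriction $I_\Lambda$ of $I$ satisfies the hypotheses of Theorem \ref{points}, and
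\begin{equation}\label{restrict}
\fpt(I)\geq\fpt(I_\Lambda).
\end{equation}
To transfer information in the other direction, we use the following lemma.

\begin{lemma}\label{lift}
Let $g\notin\m^{[q]}$ be a form of degree $j<\frac{3q}2$, and let $1\leq h<n$. Then the restriction of $g$ to a general $\Lambda\cong\PP^h$ does not lie in the ideal generated by the $q$-th powers of the coordinates of $\Lambda$.
\end{lemma}

\begin{proof}
The conclusion is an open condition on linear maps $k^{h+1}\to k^n$. So it suffices to find one linear substitution in two variables $x,y$ after which $g\notin\langle x^q,y^q\rangle$.

Choose a monomial $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ of $g$ with all $\alpha_i<q$. We claim that there is a set $K$ of indices for which $t=\sum_{i\in K}\alpha_i$ satisfies $j-q<t<q$. If some $\alpha_i>j-q$, take $K=\{i\}$. Otherwise, add indices one at a time until the sum first exceeds $j-q$; it is then at most $2(j-q)<q$.

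Substitute $\lambda_ix$ for $x_i$ when $i\in K$, and $\lambda_iy$ otherwise. The coefficient of $x^ty^{j-t}$ is a non-zero polynomial in the $\lambda_i$. So it is non-zero for a general choice of $\lambda_i\in k$, and both exponents $t$ and $j-t$ are less than $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
By (\ref{restrict}), Corollary \ref{gappoints} applies to $I_\Lambda$ for general $\Lambda$. It provides a power $q$ of $p$ with $\frac d2\leq\frac{hd}{h+1}<q<d$. There is at most one such power, so $q$ is independent of $\Lambda$. Thus $\fpt(I)\geq\frac hq$, and $I_\Lambda$ lies in the $q$-th Frobenius power of the maximal ideal for general $\Lambda$.

If $d<\frac{3q}2$, then Lemma \ref{lift}, applied to the generators of $I$, shows that $I\subseteq\m^{[q]}$. For $h\geq2$, this inequality follows from $hd<(h+1)q$. For $h=1$ and $d\geq4$, it follows from $\frac1q\leq\fpt(I)$ and (\ref{gapbound}), which give
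\[
\frac dq<1+\frac d{3d-4}\leq\frac32 .
\]
The only remaining case is $h=1$, $d=3$, $q=p=2$. Here a form $g\in I$ outside $\m^{[2]}$ would have threshold $1$ by Fedder's criterion \cite{Fed}, whereas $\fpt(I)<\frac8{15}$. So $I\subseteq\m^{[q]}$ in every case. The last assertion of the theorem follows from Proposition \ref{easy}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $d\geq3h$, we have $h(3d-4)\leq d^2-\frac{4d}3<d(d-1)$. Equivalently,
\[
\frac h{d-1}<\frac hd+\frac1{3d-4}.
\]
Suppose that $\fpt(I)\leq\frac h{d-1}$. Theorem \ref{gap} gives a power $q\leq d-1$ of $p$ with $I\subseteq\m^{[q]}$ and $\frac hq\leq\fpt(I)$. This forces $q=d-1$ and $\fpt(I)=\frac h{d-1}$, proving (\ref{bound}).

In this case $I$ contains no non-zero form of degree at most $q$. Indeed, such an element of $\m^{[q]}$ is the $q$-th power of a linear form, and that linear form would lie in the radical ideal $I\subseteq\m^{[q]}$. So $I$ is generated by forms of degree $q+1$ in $\m^{[q]}$, that is, by Frobenius forms. The converse follows from (\ref{bound}) and Proposition \ref{easy}(2).
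\end{proof}

\section{Sharpness and Small Degrees}\label{last}

We continue to work over an algebraically closed field.

\begin{example}\label{extremal}
Let $q\geq3h-1$. Each of the following radical ideals has pure height $h$ and is generated by Frobenius forms of degree $q+1$. So each has threshold $\frac hq$ and attains (\ref{bound}).
\begin{enumerate}
\item The ideal generated by $h$ general linear combinations of $x_1^{q+1},\dots,x_n^{q+1}$, for any $n>h$. It defines a smooth complete intersection in $\PP^{n-1}$.
\item The ideal $\langle x_i^qx_j-x_ix_j^q\rangle$ of the $\mathbb F_q$-rational points of $\PP^h$. For $h\geq2$ it is not a complete intersection.
\end{enumerate}
\end{example}

\begin{example}\label{third}
Let $p\geq5$ and $q\equiv2\bmod3$, and put $m=\frac{q+1}3$ and $d=2m$. Choose $\lambda\in k$ with $\lambda^2=-2$. The form $g=x^{2m}+\lambda x^my^m+y^{2m}$ is reduced, because $p\nmid m$ and $\lambda^2-4\neq0$. Its middle term shows that it lies in no $\m^{[Q]}$ with $Q>\frac d2$. However,
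\[
g^2=x^{4m}+2\lambda x^{3m}y^m+2\lambda x^my^{3m}+y^{4m}\in\m^{[q]}.
\]
Hence
\[
\fpt(g)\leq\frac2q=\frac1d+\frac1d\cdot\frac{d+2}{3d-2}.
\]
Since $d$ can be arbitrarily large, the right side of (\ref{gapbound}) cannot be replaced by $\frac{h+c}d$ for any constant $c>\frac13$.
\end{example}

\begin{example}
For each fixed $h$, the gap in Theorem \ref{gap} has the right order of magnitude. Let $p$ be odd, let $d=\frac{q+1}2$, and consider the radical ideal $I=\langle x_1^d-x_0^d,\dots,x_h^d-x_0^d\rangle$. Every monomial of degree $h+2$ in $x_0^d,\dots,x_h^d$ is divisible by some $x_i^{2d}$. So $I^{h+2}\subseteq\m^{[q]}$, and Proposition \ref{easy}(1) gives $\fpt(I)\leq\frac{2h+1}{2d-1}$. If $p\geq5$, no power of $p$ lies strictly between $\frac d2$ and $d$. So no constant $c>\frac12$ is possible in any height.
\end{example}

An ideal generated by forms of degree $d$ in $h+1$ variables has threshold at most $\frac{h+1}d$. This is why (\ref{bound}) fails for $d\leq h$. We close with the cases of the expected bound (\ref{conj}) that follow from our results when $d<3h$.

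\begin{corollary}\label{small}
Let $I$ be a homogeneous radical ideal of height $h$, generated in degrees at most $d$, where $d\geq2$.
\begin{enumerate}
\item We always have $\fpt(I)\geq\frac{h+1}d-\frac{d-2}{dp}$.
\item If $d=2$, or $d$ divides $h+1$, or $d$ is a power of $p$, then $\fpt(I)\geq\frac{h+1}d$.
\item If $h$ divides $d-1$, or if $d>h+1$ and $p\geq\frac{(d-1)(d-2)}{d-h-1}$, then $\fpt(I)\geq\frac h{d-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each claimed bound is at most $\frac{h+1}d$. So by (\ref{restrict}) and Theorem \ref{attained}, we may assume that $\fpt(I)=\frac aq$ for a small lift of type $(a,q)$, where $\delta=(h+1)q-da$ satisfies $1\leq\delta\leq d-2$. Part (1) follows because $q\geq p$.

In (2), no such $\delta$ exists. This is clear for $d=2$. In the other two cases $d$ divides $\delta$; when $d$ is a power of $p$, this is because (\ref{qlarge}) forces $d\mid q$.

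The second case of (3) follows from (1). For the first, write $d-1=mh$, and suppose $\frac aq<\frac1m$. The integer $\rho=da-hq$ is non-negative, by Lemma \ref{order}(3) applied to the non-zero element $x_0^q\sigma\in H$. Hence $\delta=q-\rho\geq q-m\rho=d(q-ma)\geq d$, a contradiction.
\end{proof}

\begin{corollary}\label{height2}
In height two, the bound (\ref{conj}) holds for all $d\geq2$, and all the conclusions of Theorem \ref{main} hold for $d\geq4$.
\end{corollary}

\begin{proof}
Corollary \ref{small}(2) covers $d=2,3$, and Theorem \ref{main} covers $d\geq6$. Let $d\in\{4,5\}$ and suppose $\fpt(I)\leq\frac2{d-1}$. Apply Theorem \ref{attained} to a general $I_\Lambda$. We obtain $a\geq2$ and $q$ with
\[
(d-1)a\leq2q\qquad\text{and}\qquad1\leq3q-da\leq d-2 .
\]
For both values of $d$ these inequalities give $q\leq6$, and their only solution with $q$ a prime power is $a=2$, $q=d-1$. So $\fpt(I)=\frac2{d-1}$, and $I_\Lambda$ kills $\xi_q$ by Lemma \ref{MX}(1). Since $d<\frac{3q}2$, Lemma \ref{lift} gives $I\subseteq\m^{[q]}$. The proof now ends as for Theorem \ref{main}.
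\end{proof}

\begin{remark}
The first case of (\ref{bound}) with $d\geq h+1$ that we leave open is $h=3$, $d=5$, $p=7$. There our results do not exclude the value $\frac57$.
\end{remark}

\end{document}
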